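\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\dist}{dist}

\title[Categoricity up to homeomorphism]{No infinite Polish space is computably categorical up to homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every infinite computable Polish space has infinitely many computable presentations up to computable homeomorphism. We show that Baire space is $\dd$-categorical exactly when $\dd$ computes every $\Delta^1_2$ set, and so it has no degree of categoricity. We also show that no non-zero $\mathrm{low}_2$ c.e.~degree is the degree of categoricity of a Polish space. These results answer questions of Ng.
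\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the uniqueness of computable presentations of Polish spaces. Such a presentation is a complete metric together with a dense sequence on which the metric is computable. There are three natural things one can ask for:
\begin{enumerate}
\item all presentations of a given metric space are computably isometric;
\item all computably compact presentations of a given compact space are computably homeomorphic;
\item all presentations of a given topological space are computably homeomorphic.
\end{enumerate}

The first two properties have interesting infinite examples. Hilbert space and the Urysohn space satisfy (1), by a theorem of Melnikov~\cite{Mel13}. Bazhenov, Harrison-Trainor and Melnikov~\cite{BHM} showed that a Stone space satisfies (2) exactly when its dual Boolean algebra is computably categorical; in particular, Cantor space does. Our subject is (3), the notion of uniqueness that goes with the theory of presentations up to homeomorphism developed in~\cite{HMN,HKS}.

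\subsection{Categoricity up to homeomorphism}
A computable Polish space $X$ is \emph{$\dd$-categorical} if any two of its computable presentations are $\dd$-computably homeomorphic, and \emph{computably categorical} if it is $\zero$-categorical. The least such $\dd$, if there is one, is the \emph{degree of categoricity} of $X$. The \emph{computable dimension} of $X$ is the number of its computable presentations up to computable homeomorphism.

For countable algebraic structures these invariants are very flexible. Every finite computable dimension occurs~\cite{Gon}, and every c.e.~degree is a degree of categoricity~\cite{FKM}. For spaces, Ng~\cite[Problems 27--29]{Open} asked the following.

\begin{center}
Q1: \emph{Can an infinite Polish space be computably categorical?}

\smallskip
Q2: \emph{Is there a degree of categoricity for Baire space?}

\smallskip
Q3: \emph{Is every, or any, c.e.~degree the degree of categoricity of a Polish space?}
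\end{center}

Some particular spaces are known not to answer Q1. Kornev~\cite{Kor} built infinitely many presentations of the real line, no two of them computably homeomorphic. An infinite computably compact space can be dealt with by spoiling its computable compactness. For Boolean algebras with infinitely many atoms, the classical method is to add more atoms~\cite{Rem}. Each of these arguments starts from some knowledge of the object. A general computable Polish space has no preferred presentation, and even a compact subset of $[0,1]$ may have a computable presentation but no computably compact one~\cite{BBGKM,Bos}.

\subsection{Results}
The answer to Q1 is negative, in a strong form.

\begin{theorem}\label{thm:1}
Every infinite computable Polish space has infinite computable dimension. Thus, a computable Polish space is computably categorical if, and only if, it is finite.
\end{theorem}

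The answer to Q2 is negative too. Indeed, no space is further from being categorical than Baire space.

\begin{theorem}\label{thm:2}
For a Turing degree $\dd$, the following are equivalent:
\begin{enumerate}
\item Baire space is $\dd$-categorical;
\item every computable Polish space is $\dd$-categorical;
\item $\dd$ computes every $\Delta^1_2$ subset of $\omega$.
\end{enumerate}
Consequently, Baire space has no degree of categoricity.
\end{theorem}

We turn to Q3. Call $\dd$ \emph{$\Delta^0_2$-dominated} if a single $\Delta^0_2$ function eventually dominates every total $\dd$-computable function. All $\mathrm{low}_2$ degrees below $\zero'$ and all hyperimmune-free degrees are of this kind.

\begin{theorem}\label{thm:3}
Let $X$ be an infinite computable Polish space which is $\dd$-categorical. Then $\dd$ is not $\Delta^0_2$-dominated. Moreover, $\dd\geq\zero'$ in each of the following cases:
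\begin{enumerate}
\item[(a)] $X$ has infinitely many isolated points;
\item[(b)] $X$ has a computably compact presentation;
\item[(c)] $X$ is zero-dimensional;
\item[(d)] some non-empty open set contains no non-empty clopen subset of $X$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ce}
No non-zero $\mathrm{low}_2$ c.e.~degree is the degree of categoricity of a Polish space. Among the spaces that are connected, locally connected, zero-dimensional or embeddable in $\R$, the c.e.~degrees of categoricity are exactly $\zero$ and $\zero'$.
\end{corollary}

One part of Q3 is left open. We do not know whether an incomplete c.e.~degree that is not $\mathrm{low}_2$ can be the degree of categoricity of a space outside (a)--(d).

Our method comes from the construction of a non-computable c.e.~closed subset of $[0,1]$ by Badaev, Bazhenov, Goncharov, Kalmurzayev and Melnikov~\cite{BBGKM}. Points cannot be withdrawn from a c.e.~closed set. They therefore cancel an unwanted split by \emph{filling the gap} with new points, and they control the resulting \emph{junk} by extending the Remmel--Vaught theorem. We direct this idea against homeomorphisms instead of presentations. The gaps to be filled are the ones that a potential homeomorphism claims to see, and the task is to make an arbitrary space absorb the junk. For isolated points, this is a topological Remmel--Vaught theorem (Lemma~\ref{lem:RV}). A perfect space turns out to absorb any compact zero-dimensional set of junk (Proposition~\ref{prop:absorb}).

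Several classical devices also appear. In \S\ref{sec:S} we diagonalise over a Cantor set of parameters, as in the construction of totally disconnected spaces of positive dimension~\cite{RSW}. In \S\ref{sec:absorb} we use a variant of Dugundji's extension formula~\cite{Dug}. The use of witnesses to block separations in \S\ref{sec:Baire} is in the spirit of the work of Debs and Saint Raymond~\cite{DSR} on the complexity of connectedness.

\section{Preliminaries}

\subsection{Presentations and computable maps}
\begin{definition}
A \emph{presentation} of a Polish space $X$ consists of a complete compatible metric $\rho$ and a dense sequence $(x_i)_{i\in\omega}$ of \emph{special points} such that the reals $\rho(x_i,x_j)$ are uniformly computable. A space is \emph{computable} if it has a presentation.
\end{definition}

A \emph{basic ball} is an open ball with a special centre and a positive rational radius. A map is \emph{$\dd$-computable} if the preimages of basic balls are uniformly $\dd$-c.e.~unions of basic balls. A \emph{$\dd$-computable homeomorphism} is required to have a $\dd$-computable inverse. Our lower bounds use only one direction, so Theorems~\ref{thm:2} and~\ref{thm:3}, and the answer to Q1, remain true without this requirement. A presentation is \emph{computably compact} if we can compute from $n$ a finite cover by basic balls of radius $2^{-n}$. The maximum of a $\dd$-computable real function on such a presentation is uniformly $\dd$-computable. See~\cite{DM} for background.

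For infinite $X$, we may take the special points to be pairwise distinct, and we may assume $\rho\leq 1$. The closure of a computable sequence of points is called \emph{c.e.~closed}. It is a presentation in its own right, with the inherited metric. Every presentation is computably isometric to a c.e.~closed subset of the Banach space $\BB=C[0,1]$; see~\cite{Univ}. We give $\BB\oplus\ell^1$ the sum norm, and write $u_0,u_1,\ldots$ for the unit vectors of $\ell^1$. We fix an enumeration of $\emptyset'$ in which at most one number appears at each stage.

\subsection{Changing a presentation}\label{sec:change}
Let $M$ be a presentation of $X$, and let $f\colon X\to\R^\omega$ be a continuous map whose values $f(x_i)$ are uniformly computable. The graph of $f$ is c.e.~closed in $M\times\R^\omega$. It is therefore a presentation of $X$, which we denote by $M[f]$. Both $f$ and the identity map to $M$ are computable on $M[f]$, even if $f$ is not computable on $M$.

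Similarly, let $G$ be a dense $\Pi^0_2$ subset of $\R^2$, say $G=\bigcap_n\{g_n>0\}$ with $g_n$ uniformly computable. By the effective Baire category theorem, $G$ has a computable dense sequence. The graph of $(1/g_n)_{n\in\omega}$ over $G$ is closed, so it is a presentation of $G$. Its $\dd$-c.e.~open sets are, uniformly, the traces of the $\dd$-c.e.~open subsets of the plane.

\begin{lemma}\label{lem:spheres}
On every presentation there are uniformly computable $1$-Lipschitz functions $\sigma_j\colon X\to\R$ such that no $\sigma_j$ vanishes at a special point, and for all $x\neq y$ there is $j$ with $\sigma_j(x)<0<\sigma_j(y)$.
\end{lemma}

\begin{proof}
By diagonalisation, there is a computable $\theta\in(1,2)$ different from all the reals $2^n\rho(x_i,x_l)$. Put $\sigma_{\langle i,n\rangle}(x)=\rho(x,x_i)-\theta2^{-n}$.
\end{proof}

\subsection{Results that we quote}

\begin{fact}\label{fact:Cantor}
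Every presentation of Cantor space is $\zero'$-computably homeomorphic to $2^\omega$.
\end{fact}

Indeed, such a presentation is $\zero'$-computably compact~\cite[\S2]{HKS}, and the result of~\cite{BHM} mentioned in the introduction relativises.

\begin{fact}[von Neumann; see~\cite{Hal}]\label{fact:vN}
If two sequences in a compact metric space have the same cluster points, then one of them can be permuted so that the distance between their $n$th terms tends to $0$.
\end{fact}

\begin{fact}[See~\cite{Soare} for (1)--(3) and \cite{Mos} for (4)]\label{fact:deg}
\leavevmode
\begin{enumerate}
\item (Martin) If $\dd\leq\zero'$ and $\dd''=\zero''$, then $\dd$ is $\Delta^0_2$-dominated.
\item (Sacks) There are low c.e.~sets $A_0>_T A_1>_T\cdots$.
\item (Spector) Every countable ideal of Turing degrees is the set of common lower bounds of two degrees.
\item (Novikov--Kondo--Addison) Every non-empty $\Pi^1_1$ subset of $2^\omega$ has a $\Delta^1_2$ member.
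\end{enumerate}
\end{fact}

\section{Proofs}

Theorem~\ref{thm:1} and the first claim of Theorem~\ref{thm:3} are proved together in \S\S\ref{sec:iso}--\ref{sec:last}. Suppose that an infinite space has only finitely many isolated points. Deleting them leaves a non-empty perfect clopen subspace, with the same computable dimension, which is $\dd$-categorical for the same $\dd$. So there are two cases to consider: spaces with infinitely many isolated points, and perfect spaces.

\subsection{Spaces with infinitely many isolated points}\label{sec:iso}
We first show that junk is harmless when it is attached to isolated points.

\begin{lemma}\label{lem:RV}
Let $X$ be a closed subset of a separable metric space $(Y,\rho)$, and let the set $I$ of isolated points of $X$ be infinite. Put $J=Y\setminus X$. Suppose that $\pi\colon J\to I$ is finite-to-one and that, for each $\varepsilon>0$, only finitely many $y\in J$ have $\rho(y,\pi(y))>\varepsilon$. Then $Y$ is homeomorphic to $X$.
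\end{lemma}

\begin{proof}
Extend $\pi$ by the identity on $X$. If $(y_n)$ is a sequence of distinct points of $Y$, then $\rho(y_n,\pi(y_n))\to0$, and $(\pi(y_n))$ takes each value finitely often. So the limit of such a sequence can only lie in $X\setminus I$. Thus all points of $I\cup J$ are isolated in $Y$.

List $I$ as $(a_n)$ and $I\cup J$ as $(b_n)$, without repetitions, and embed $X$ topologically in the Hilbert cube. The sequences $(a_n)$ and $(\pi(b_n))$ have the same cluster points there, namely the accumulation points of $I$. By Fact~\ref{fact:vN}, we may assume that the distance in the cube between $a_n$ and $\pi(b_n)$ tends to $0$. Then, for $x\in X\setminus I$ and $n_k\to\infty$,
\[
b_{n_k}\to x\iff \pi(b_{n_k})\to x\iff a_{n_k}\to x.
\]
So the bijection that fixes $X\setminus I$ and sends $b_n$ to $a_n$ is a homeomorphism.
\end{proof}

We cannot recognise the isolated points of a presentation. We therefore attach junk to all special points, and later move a genuine point of the space onto any piece of junk that was attached wrongly.

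\begin{proposition}\label{prop:twins}
Let $X$ be a computable Polish space with infinitely many isolated points. Then $X$ has a presentation $N$ such that $\emptyset'$ is computable from any infinite sequence of basic balls of $N$ that are pairwise distinct singletons.
\end{proposition}

\begin{proof}
Regard $X$ as a c.e.~closed subset of $\BB$ with distinct special points $x_i$. We build computable maps $e_s\colon X\to\BB\oplus\ell^1$, where $e_0$ is the inclusion, and enumerate sets $F_j$ of computable points, called \emph{families}. Each family has a \emph{founder}. Its other members are \emph{twins} $y_m=p_m+2^{-m}u_m$, where the \emph{parent} $p_m$ is an earlier member of the same family.

\smallskip
\emph{Stage $s$.} Use rational approximations to declare some of the existing unabsorbed twins \emph{ready}, in such a way that
\[
\|e_s(x_s)-p_m\|<2^{-m-2}\ \Longrightarrow\ y_m\text{ is ready}\ \Longrightarrow\ \|e_s(x_s)-p_m\|<2^{-m-1}.
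\]
If none is ready, let $e_{s+1}=e_s$. Otherwise we \emph{absorb} the ready twin $y_m$ of least index. To do so, choose a computable $\psi_m\colon X\to[0,1]$ with $\psi_m(x_s)=1$ and $\psi_m(x_i)=0$ for $i<s$, and put
\[
v_m=y_m-e_s(x_s),\qquad e_{s+1}(x)=e_s(x)+\psi_m(x)v_m.
\]
In either case, start the family $F_s$ with the founder $e_{s+1}(x_s)$. Finally, if $k$ enters $\emptyset'$ at stage $s$, give a new twin to each current member of each $F_j$ with $k\leq j\leq s$. Every new twin gets a fresh index $m>s$, larger than all earlier ones.

\smallskip
\emph{Verification.} The family $F_j$ grows at most $j+1$ times, so it is finite. Let $E$ be the set of indices of the absorbed twins. For $m\in E$ we have $\|2^mv_m-u_m\|<1/2$. Hence the $e_s$ converge uniformly to a map $e$, and $e(x_s)=e_{s+1}(x_s)$.

Let $\Theta$ be the bounded linear operator that fixes $\BB$, fixes $u_m$ for $m\notin E$, and sends $u_m$ to $2^mv_m$ for $m\in E$. Then $\|\Theta-\mathrm{id}\|\leq1/2$, so $\Theta$ is invertible. Also,
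\[
\Theta^{-1}(e(x))=x+\sum_{m\in E}2^{-m}\psi_m(x)u_m .
\]
The right side parametrises the graph of a continuous map $X\to\ell^1$. So $e$ is an embedding with closed range.

Let $J$ be the set of twins that are never absorbed. Starting from $y_m\in J$, pass to parents until a founder or an absorbed twin is reached. This point is $e(x_i)$, where $i$ is the stage at which it was made a founder or absorbed. Call it $\pi(y_m)$. Then
\[
y_m=e(x_i)+\sum_{l\in L}2^{-l}u_l,
\]
where $L$ consists of the indices of the unabsorbed twins on the way, and $m=\max L$. Applying $\Theta^{-1}$ and looking at the coordinates outside $E$, we see that the twins in $J$ are distinct and lie outside $e(X)$.

Let $l=\min L$, so that $p_l=e(x_i)$. If $x_i$ were not isolated, then by uniform convergence there would be infinitely many $s$ with $\|e_s(x_s)-p_l\|<2^{-l-2}$, and $y_l$ would be absorbed. So $x_i$ is isolated. Each $i$ arises from at most two families, so $\pi$ is finite-to-one. Finally, $\|y_m-\pi(y_m)\|\leq2^{1-l}$, and each $l$ arises from only one family. It follows that $N=e(X)\cup J$ is closed, and Lemma~\ref{lem:RV} shows that it is homeomorphic to $X$. We take the members of the families as its special points.

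Now suppose we are given a sequence of singleton balls as in the statement, and a number $k$. Since the families are finite, we can find in the sequence a ball $B(p,r)$ whose centre was put into some $F_j$ with $j\geq k$, say at stage $t$. If $k$ enters $\emptyset'$ at a stage $s>t$, then $p$ gets a twin at distance less than $2^{-s}$, and so $r<2^{-s}$. This bounds $s$, and decides whether $k\in\emptyset'$.
\end{proof}

Let $N_n$ be $N$ with $n$ new isolated points, placed at distance at least $1$ from $N$ and from each other, so that $N_0\subset N_1\subset\cdots$. By Lemma~\ref{lem:RV}, these are all presentations of $X$.

\begin{lemma}\label{lem:hotel}
If $m<n$ and a bijection $h\colon N_m\to N_n$ is $\dd$-computable, then $\dd\geq\zero'$.
\end{lemma}

\begin{proof}
Take $z_0\in N_n\setminus N_m$ and put $z_{l+1}=h^{-1}(z_l)$. These points are distinct, because $h^{-1}$ is injective and omits $z_0$. Given a basic ball equal to $\{z_l\}$, the oracle $\dd$ finds a basic ball of radius less than $1$ inside its preimage. This ball equals $\{z_{l+1}\}$, in $N_n$ as well as in $N_m$. Almost all $z_l$ lie in $N$, so Proposition~\ref{prop:twins} applies.
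\end{proof}

\subsection{Filling gaps: the Stone space $S$}\label{sec:S}
We now prepare for the perfect case. Fix a $\Delta^0_2$ function $g$. Increasing $g$ if necessary, we assume that $g(n)=\lim_s g_s(n)$, where $g_s(n)$ is computable and non-decreasing in $s$. We build a set $S\subseteq[0,1]\times2^\omega$ in which each fibre fills the gaps claimed by one oracle.

A \emph{box} is the product of a rational open interval and a cylinder of $2^\omega$. Read each $Z\in2^\omega$ as a set of quadruples $(B,j,c,l)$, where $B$ is a box, $j,l\in\omega$ and $c\in\{0,1\}$. We say that $Z$ gives a point $q$ the \emph{$j$-colour} $c$ by stage $s$ if $q\in B$ for some $(B,j,c,l)\in Z$ with code at most $s$. The entry $l$ is padding: every $\dd$-c.e.~set of triples $(B,j,c)$ is the projection of a $\dd$-computable $Z$.

For $\xi=0^k1Z$, the following \emph{run} enumerates a set $S_\xi\subseteq[0,2^{-k}]$. By the colours of a number $a$ we mean the colours that $Z$ gives to $(a,\xi)$.
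\begin{enumerate}
\item At stage $k$, the current interval is $[0,2^{-k}]$. Put its endpoints into $S_\xi$, and \emph{ask} for a number $j$ together with opposite $j$-colours of the endpoints. Once an answer is accepted, this $j$ stays fixed.
\item Put the midpoint of the current interval into $S_\xi$, and \emph{ask} for its $j$-colour. Once an answer is accepted, pass to the half whose endpoints have opposite accepted colours, and repeat (2).
\end{enumerate}
A question asked at stage $n$ is \emph{answered} at the first stage $t\geq n$ by which $Z$ gives suitable colours; if there are several answers, take the least. The answer is \emph{accepted} at the first stage $s>t$ such that
\[
g_s(n)\geq t,
\]
and the next question is asked at stage $s$. If $t$ or $s$ does not exist, the run does nothing more. If the run asks infinitely many questions, we also put into $S_\xi$ the common point of its intervals. Let
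\[
S_{0^\omega}=\{0\}\qquad\text{and}\qquad S=\{(a,\xi):a\in S_\xi\}.
\]

\begin{lemma}\label{lem:S1}
The set $S$ is compact, zero-dimensional and c.e.~closed.
\end{lemma}

\begin{proof}
Fix $k$. Suppose that a question asked at stage $n$ has its answer accepted. Then it was answered by stage $g(n)$, so acceptance comes no later than the first $s>g(n)$ with $g_s(n)=g(n)$. By induction on $m$, there is a bound, independent of $Z$, on the stage at which the run for $0^k1Z$ asks its $m$th question, if it ever does.

Up to a fixed stage, a run depends on finitely many bits of its parameter. So, for $\xi'$ close enough to $\xi=0^k1Z$, either both runs ask fewer than $m$ questions and $S_{\xi'}=S_\xi$, or they agree up to the $m$th question. In the second case, all later points lie in a common current interval of length at most $2^{2-m}$. Hence $\xi\mapsto S_\xi$ is continuous in the Hausdorff metric at $0^k1Z$. It is clearly continuous at $0^\omega$ too.

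Each $S_\xi$ is compact, so $S$ is compact. By continuity, the points $(a,\xi)$ with $\xi$ eventually zero and $a$ enumerated at a finite stage are dense in $S$, and they can be listed computably. A connected subset of $S$ lies in one fibre, and the fibres are countable. So $S$ is totally disconnected, and hence zero-dimensional.
\end{proof}

\begin{lemma}\label{lem:S2}
Suppose that $g$ eventually dominates every $\dd$-computable function. Let $\tau_j\colon S\to\R$ be uniformly $\dd$-computable, and suppose that any two distinct points receive strictly opposite signs from some $\tau_j$. Then some $\tau_j$ vanishes at a $\dd$-computable point of $S$.
\end{lemma}

\begin{proof}
Suppose not. Choose a $\dd$-computable $Z$ that gives $q\in S$ the $j$-colour $0$ exactly when $\tau_j(q)<0$, and the $j$-colour $1$ exactly when $\tau_j(q)>0$. The runs for $\xi_k=0^k1Z$ are uniformly $\dd$-computable. They ask only about $\dd$-computable points of $S$, so every question that they ask is answered.

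Only finitely many questions are asked in these runs by stage $n$. Let $H(n)$ be the first stage by which all of them are answered. Then $H$ is total and $\dd$-computable, so there is $k$ with $H(n)\leq g(n)$ for all $n\geq k$. The run for $\xi_k$ begins at stage $k$, and therefore all its answers are accepted.

Let $j$ be the number fixed by this run, and let $a$ be the common point of its intervals. Then $(a,\xi_k)$ is a $\dd$-computable point of $S$. It is a limit of points where $\tau_j<0$ and of points where $\tau_j>0$. So $\tau_j$ vanishes there, a contradiction.
\end{proof}

\subsection{Placing $S$ inside a perfect space}\label{sec:absorb}
The next construction performs the Limit Lemma in space rather than in time: a point at distance $2^{-s}$ from a fixed Cantor set sees only the approximations made after stage $s$.

\begin{proposition}\label{prop:absorb}
Let $X$ be a non-empty perfect computable Polish space, and let $S\subseteq[0,1]\times2^\omega$ be non-empty, zero-dimensional and c.e.~closed. Then there are a presentation $N$ of $X$ and a computable injection $\iota\colon S\to N$.
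\end{proposition}

\begin{proof}
Regard $X$ as a c.e.~closed subset of $\BB$ of diameter at most $1$. Since $X$ is perfect, we can compute a Cantor scheme of basic balls in which the closures of the balls of level $n$ miss $x_n$. This gives a computable embedding $c\colon2^\omega\to X$ whose range $C$ contains no special point. The function $\delta(x)=\dist(x,C)$ is computable.

Using the middle-third set, view $S\times2^\omega$ as a c.e.~closed subset of $\R^3$. It is a presentation of Cantor space, so Fact~\ref{fact:Cantor} gives a $\zero'$-computable homeomorphism $\varphi\colon2^\omega\to S\times2^\omega$.

We claim that $\varphi$ is the uniform limit of a computable sequence of locally constant maps $\varphi_s\colon2^\omega\to\mathbb{Q}^3$. Take a $\zero'$-computable sequence of such maps $p_n\to\varphi$ with $\|p_n-p_{n+1}\|\leq2^{-n}$, and computable approximations $p_{n,s}$ that eventually equal $p_n$. Let $\varphi_s=p_{n,s}$ for the largest $n\leq s$ such that $\|p_{l,s}-p_{l+1,s}\|\leq2^{-l}$ for all $l<n$. Once $s\geq n$ and $p_{0,s},\ldots,p_{n,s}$ have settled, we have $\|\varphi_s-\varphi\|\leq2^{2-n}$. This proves the claim.

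Fix a computable dense sequence $(\eta_s)$ in $2^\omega$. Write $a^+=\max(a,0)$, and put
\[
w_s(x)=2^{-s}\,\bigl(2\delta(x)-\|x-c(\eta_s)\|\bigr)^+\,\bigl(\delta(x)-2^{-s}\bigr)^+ .
\]
Every tail of $(\eta_s)$ is dense, so $\sum_sw_s(x)>0$ for $x\notin C$. Define $f\colon X\to\R^3$ by
\[
f(c(\eta))=\varphi(\eta),\qquad
f(x)=\frac{\sum_s w_s(x)\,\varphi_s(\eta_s)}{\sum_s w_s(x)}\quad\text{for }x\notin C.
\]
The $\varphi_s$ are uniformly bounded, so $f$ is computable on $X\setminus C$.

We check that $f$ is continuous at $c(\eta)$. Let $x\notin C$ be within $\varepsilon$ of $c(\eta)$. If $w_s(x)>0$, then $2^{-s}<\varepsilon$ and $\|c(\eta_s)-c(\eta)\|<3\varepsilon$. As $\varepsilon\to0$, the corresponding values $\varphi_s(\eta_s)$ therefore tend to $\varphi(\eta)$ uniformly. So does their weighted average $f(x)$.

Now define a continuous map
\[
e\colon X\to\R^3\times\R\times\BB,\qquad e(x)=\bigl(f(x),\,\delta(x),\,\delta(x)x\bigr).
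\]
It is injective, because $f$ is injective on $C$, and off $C$ the last two coordinates determine $x$. Suppose that $e(z_n)$ converges. If $\lim\delta(z_n)>0$, then $z_n$ converges in $X$. If $\lim\delta(z_n)=0$, then a subsequence of $(z_n)$ converges to a point of $C$. Hence $e$ is an embedding with closed range.

The points $e(x_i)$ are uniformly computable, since $x_i\notin C$. So $N=e(X)$ is a presentation of $X$. It contains $(S\times2^\omega)\times\{0\}\times\{0\}$, and we put $\iota(q)=((q,0^\omega),0,0)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:1}}\label{sec:last}
Let $X$ be non-empty and perfect. Given $g$, build $S$ as in \S\ref{sec:S}, take $N$ and $\iota$ from Proposition~\ref{prop:absorb}, and apply Lemma~\ref{lem:spheres} to $N$.

For a c.e.~set $A$, let $\alpha=\sum_{n\in A}4^{-n}$, and let $\alpha_s$ be the sum over the elements enumerated by stage $s$. Let $w\colon\R\to\R$ be the even function with $w(0)=\alpha$ and $w(2^{-s})=\alpha_s$ that is linear on each $[2^{-s-1},2^{-s}]$ and constant on $[1,\infty)$. It is $A$-computable, and it is computable on $\R\setminus\{0\}$. No $\sigma_j$ vanishes at a special point, so
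\[
N^A=N[(w\circ\sigma_j)_{j\in\omega}]
\]
is a (computable) presentation of $X$. The identity is an $A$-computable homeomorphism between $N$ and $N^A$.

\begin{lemma}\label{lem:NA}
Suppose that $g$ eventually dominates every $\dd$-computable function. If there is a $\dd$-computable injection $h\colon N\to N^A$, then $\dd$ computes $A$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:S2} to $\tau_j=\sigma_j\circ h\circ\iota$. We obtain $j$ and a $\dd$-computable point $y$ of $N^A$ with $\sigma_j(y)=0$. Since $w\circ\sigma_j$ is computable on $N^A$, the real $w(\sigma_j(y))=\alpha$ is $\dd$-computable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Finite spaces are clearly computably categorical. If $X$ has infinitely many isolated points, then no two of the presentations $N_n$ are computably homeomorphic, by Lemma~\ref{lem:hotel}.

Let $X$ be perfect. By Fact~\ref{fact:deg}, there are c.e.~sets $A_0>_TA_1>_T\cdots$ and a $\Delta^0_2$ function $g$ that eventually dominates all $A_0$-computable functions. Build $N$ from this $g$. If $m<n$ and $N^{A_m}$, $N^{A_n}$ were computably homeomorphic, then $A_n$ would compute a homeomorphism $N\to N^{A_m}$. By Lemma~\ref{lem:NA} it would compute $A_m$, which is false.
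\end{proof}

We also obtain the first claim of Theorem~\ref{thm:3}, along with case (a). A $\Delta^0_2$-dominated degree does not compute $\emptyset'$. So it suffices to apply Lemma~\ref{lem:hotel}, or Lemma~\ref{lem:NA} with $A=\emptyset'$.

\subsection{Baire space: Proof of Theorem~\ref{thm:2}}\label{sec:Baire}
The theorem follows from a more precise statement.

\begin{proposition}\label{prop:XP}
For every non-empty $\Pi^1_1$ class $P\subseteq2^\omega$ there is a presentation $X_P$ of Baire space such that $\dd$ computes a homeomorphism $X_P\to\omega^\omega$ if, and only if, $\dd$ computes a member of $P$.
\end{proposition}

We cut the plane along a dense family of lines, each labelled by some $\zeta\in2^\omega$. If $\zeta\notin P$, the witnesses to this fact will fill the cut at many places.

\subsubsection{The construction}
Fix a $\Pi^0_2$ set $Q\subseteq2^\omega\times2^\omega$ such that
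\[
\zeta\notin P\iff\exists\eta\ (\zeta,\eta)\in Q.
\]
List the bounded rational open intervals as $J_0,J_1,\ldots$. Compute rational affine copies $K_0,L_0,K_1,L_1,\ldots$ of the middle-third set so that $K_n,L_n\subseteq J_n$ and the convex hull of each copy misses all earlier copies. Let $\kappa_n\colon2^\omega\to K_n$ and $\lambda_n\colon2^\omega\to L_n$ be the natural homeomorphisms. The \emph{tubes} are
\[
T_{2n}=K_n\times\R,\qquad T_{2n+1}=\R\times K_n.
\]
We use the maximum metric on $\R^2$. Put $r_0=1$ and, for $i>0$,
\[
r_i(q)=\min\bigl(1,\dist(q,T_0\cup\dots\cup T_{i-1})\bigr).
\]
Below we treat the tube $T_i$ with $i=2n$. For odd $i$, exchange the coordinates throughout.

An open dyadic interval $W$ is \emph{short} if its length is at most $2^{-i-3}\inf\{r_i(q):q\in K_n\times W\}$. This is decidable, because the distance from a rational interval to any $K_l$ is a rational number that we can calculate. The maximal short intervals are the \emph{windows} of $T_i$. They form a computable disjoint family. For each window $W=J_m$, the points
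\[
(\kappa_n(\zeta),\lambda_m(\eta))\qquad\text{with }(\zeta,\eta)\in Q
\]
are the \emph{plugs} of $T_i$ in $W$. Let
\[
X_P=\{q\in\R^2:\text{for all $i$, if $q\in T_i$ then $q$ is a plug of $T_i$}\}.
\]

The plugs in a given window form a $\Pi^0_2$ set, uniformly. A point is a plug of $T_i$ exactly when its second coordinate lies in some window, and it is a plug in every window that contains this coordinate. So $X_P$ is $\Pi^0_2$. It is dense, because the tubes are nowhere dense. We present it as in \S\ref{sec:change}.

\begin{property}\label{pr:plug}
If $\zeta\notin P$ and $W$ is a window of $T_{2n}$, then $\{\kappa_n(\zeta)\}\times W$ meets $X_P$. If $\zeta\in P$, then $\{\kappa_n(\zeta)\}\times\R$ misses $X_P$.
\end{property}

For the first claim, note that a plug lies in only one tube, and so belongs to $X_P$. The second claim is immediate.

\begin{property}\label{pr:window}
If $p=(z,t)\in T_i$ and $r_i(p)>0$, then $t$ is in the closure of a window of $T_i$ of length at most $2^{-i-3}r_i(p)$.
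\end{property}

Indeed, $r_i$ is positive on the compact set $K_n\times\{t\}$. So $t$ is in the closure of a short interval, and hence of a window. The bound on the length follows from the continuity of $r_i$.

\subsubsection{Members of $P$ compute homeomorphisms}
Let $\zeta\in P$ be $\dd$-computable. The points $\kappa_n(\zeta)$ are distinct and form a dense set $D\subseteq\R$. By Property~\ref{pr:plug}, $X_P$ is a dense $\Pi^0_2$ subset of $(\R\setminus D)^2$.

The space $\R\setminus D$ is $\dd$-computably homeomorphic to $\omega^\omega$ in the usual way. Start with $\R$. At level $n$, cut each open interval into pieces of length less than $2^{-n}$ by an increasing $\mathbb{Z}$-indexed sequence from $D$ that tends to its two ends. Use $\kappa_n(\zeta)$ as a cut point if it lies in the interval.

So $X_P$ is $\dd$-computably homeomorphic to a set $\bigcap_nO_n\subseteq\omega^\omega$, where the $O_n$ are dense and uniformly $\dd$-c.e.~open. Starting with $\omega^\omega$, write the intersection of each cylinder of level $n$ with $O_n$ as a $\dd$-computable infinite disjoint union of longer cylinders, and let these form level $n+1$. This scheme defines a $\dd$-computable homeomorphism between $\omega^\omega$ and $\bigcap_nO_n$. In particular, $X_P$ is a presentation of Baire space, since $P\neq\emptyset$.

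\subsubsection{Homeomorphisms compute members of $P$}
Suppose that $\dd$ computes a homeomorphism $X_P\to\omega^\omega$ but no member of $P$. Pulling back a non-trivial split of $\omega^\omega$, we get non-empty $\dd$-c.e.~open sets $U,V\subseteq\R^2$ whose traces partition $X_P$. Since $X_P$ is dense, $U\cap V=\emptyset$ and $\overline U\cup\overline V=\R^2$. The closed set
\[
\Lambda=\overline U\cap\overline V
\]
is non-empty, because the plane is connected, and it misses $X_P$. Its complement is the disjoint union of the open sets $U^*=\R^2\setminus\overline V\supseteq U$ and $V^*=\R^2\setminus\overline U\supseteq V$.

\begin{lemma}\label{lem:step}
If $p\in\Lambda$ and $r_i(p)>0$, then some point of $\Lambda\setminus T_i$ is at distance less than $2^{-i-2}r_i(p)$ from $p$.
\end{lemma}

\begin{proof}
Say $i=2n$. Let $I_1\times I_2$ be the open square of radius $2^{-i-2}r_i(p)$ about $p$, and suppose that its intersection with $\Lambda$ is contained in $T_i$. Then $p\in T_i$, and $I_2$ contains a window of $T_i$ by Property~\ref{pr:window}.

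For each open interval $I\subseteq I_1\setminus K_n$, the rectangle $I\times I_2$ misses $\Lambda$, so it lies in $U^*$ or in $V^*$. Colour the points of $I$ accordingly. The oracle $\dd$ finds the colour by waiting for the rectangle to meet $U$ or $V$. Both colours occur, because $p\in\Lambda$ and $K_n$ is nowhere dense.

Start with two rationals of opposite colours. Repeatedly choose a rational outside $K_n$ in the middle third between them, and let it replace the one of the same colour. This process converges to a $\dd$-computable $z\in I_1$ that is a limit of points of both colours. Hence $\{z\}\times I_2\subseteq\Lambda$. So $z=\kappa_n(\zeta)$ for some $\zeta$. As $\zeta$ is $\dd$-computable, $\zeta\notin P$. By Property~\ref{pr:plug}, $\{z\}\times I_2$ meets $X_P$, which is impossible.
\end{proof}

Choose $p_0\in\Lambda$, and use the lemma to choose $p_{i+1}\in\Lambda\setminus T_i$ within $2^{-i-2}r_i(p_i)$ of $p_i$. For $j<i$ we have
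\[
\dist(p_{i+1},T_j)\geq(1-2^{-i-2})\dist(p_i,T_j).
\]
Thus $r_{i+1}(p_{i+1})>0$, and the recursion continues. The sequence converges to a point $p\in\Lambda$. Since $\prod_i(1-2^{-i-2})>0$, the point $p$ lies in no tube. But then $p\in X_P$, a contradiction. This proves Proposition~\ref{prop:XP}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Clearly (2) implies (1). Assume (1), and let $A$ be $\Delta^1_2$. Then $\{A\}$ is $\Sigma^1_2$, so there is a non-empty $\Pi^1_1$ class $P$ all of whose members have the form $A\oplus B$. By Proposition~\ref{prop:XP}, $\dd$ computes $A$. This gives (3).

Assume (3), and fix two presentations of the same space. Code a continuous map by listing, for each basic ball, basic balls whose union is its preimage. A pair of codes defines mutually inverse total maps exactly when an arithmetical condition holds at every point of the two spaces. So these pairs form a non-empty $\Pi^1_1$ class. It has a $\Delta^1_2$ member by Fact~\ref{fact:deg}(4), and (2) follows.

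Finally, the $\Delta^1_2$ degrees form a countable ideal closed under the jump. By Fact~\ref{fact:deg}(3), a least upper bound of this ideal would belong to it, which is impossible.
\end{proof}

\subsection{Coding the halting problem: Proof of Theorem~\ref{thm:3}}
Only cases (b)--(d) remain. By (a), we may assume that $X$ has finitely many isolated points. Deleting them preserves each of (b)--(d), so let $X$ be perfect.

Let $M$ be any presentation of $X$ with distinct special points, and take the $\sigma_j$ from Lemma~\ref{lem:spheres}. Put
\[
\chi_s(x)=\min\bigl(1,\dist(x,\{x_0,\ldots,x_s\})/\varepsilon_s\bigr).
\]
Here we compute a rational $\varepsilon_s>0$ so small that $\chi_s=1$ on the zero sets of $\sigma_0,\ldots,\sigma_s$, and also at some point of each of the first $s$ basic balls. Let $f_k=\chi_s$ if $k$ enters $\emptyset'$ at stage $s$, and let $f_k=0$ if $k\notin\emptyset'$. If $k$ has not entered by stage $i$, then $f_k(x_i)=0$. So $M^*=M[(f_k)_{k\in\omega}]$ is a presentation of $X$.

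\subsubsection{Cases (b) and (c)}
By the Alexandrov--Urysohn characterisation of Baire space, a non-empty perfect zero-dimensional Polish space is either homeomorphic to $\omega^\omega$ or has a clopen subset homeomorphic to $2^\omega$. In the first case Theorem~\ref{thm:2} applies. In the second, $X$ is homeomorphic to the disjoint sum of $X$ and $2^\omega$.

Thus, in both (b) and (c), we may choose $M$ to contain a computably compact c.e.~closed set $C$ with non-empty interior. Let $h\colon M\to M^*$ be a $\dd$-computable homeomorphism. The reals $\max_{x\in C}f_k(h(x))$ are uniformly $\dd$-computable, and they equal $0$ for $k\notin\emptyset'$. As a subset of $X$, the image $h(C)$ contains a basic ball of $M$. So they equal $1$ for almost all $k\in\emptyset'$. Hence $\dd\geq\zero'$.

\subsubsection{Case (d)}
Regard $M$ as a subset of $\BB$. Let $O$ be a basic ball, with centre $p$, that contains no non-empty clopen set. Compute special points $q_n\neq p$ with $\|q_n-p\|<2^{-n}$, and disjoint basic balls $B_s\subseteq O\cap B(p,2^{-s})$ that contain neither $p$ nor any $q_n$. Choose uniformly computable $\psi_s\colon X\to[0,1]$ equal to $1$ at the centre of $B_s$ and to $0$ outside $B_s$.

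If $k$ enters $\emptyset'$ at stage $s$, let $\gamma_s\colon\R\to\BB$ be a piecewise linear path, zero outside $[1/3,2/3]$, that goes straight from $0$ to $q_n-p$ and back for each $n$ with $k<n\leq s$. Then $\|\gamma_s\|\leq2^{-k}$. If no number enters at stage $s$, let $\gamma_s=0$. Define
\[
e(x)=x+\sum_s\gamma_s(\psi_s(x))+\sum_s2^{-s}\psi_s(x)u_s .
\]
This is the graph map of $(2^{-s}\psi_s)_{s\in\omega}$ followed by the map $(b,t)\mapsto(b+\sum_s\gamma_s(2^st_s),t)$. The latter is a homeomorphism of $\BB\oplus\ell^1$, because the series converges uniformly. So $e$ is an embedding with closed range. It fixes $p$ and all the $q_n$. It is computable on $X\setminus\{p\}$, since $\psi_s$ vanishes outside $B(p,2^{-s})$. Hence $N=e(X)$ is a presentation of $X$.

Let $h\colon N\to M^*$ be a $\dd$-computable homeomorphism. Given $k$, use $\dd$ to search for $n>k$, $j$ and $m$ for which the enumeration of preimages under $h$ confirms that
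\begin{align*}
f_k\circ h&<1\quad\text{on }N\cap B(p,2^{1-n}),\\
\sigma_j\circ h&<0\quad\text{on }N\cap B(p,2^{-m}),\\
\sigma_j\circ h&>0\quad\text{on }N\cap B(q_n,2^{-m}).
\end{align*}
If $k\notin\emptyset'$, the search succeeds. So it suffices to show that, whenever it succeeds, $k$ does not enter $\emptyset'$ at a stage $s>\max(n,j,m)+1$.

Suppose that it does. Choose $0<a<b<1$ such that $\gamma_s$ goes straight from $0$ to $q_n-p$ on $[a,b]$, and put $\tau=\sigma_j\circ h\circ e$. For $x\in B_s$, the point $e(x)$ is within $2^{1-s}$ of $p+\gamma_s(\psi_s(x))$. So, if $a\leq\psi_s(x)\leq b$, then $\chi_s(h(e(x)))<1$, and therefore $\tau(x)\neq0$. Moreover, $\tau(x)<0$ if $\psi_s(x)=a$, and $\tau(x)>0$ if $\psi_s(x)=b$. It follows that
\[
\{\psi_s>b\}\cup\{\psi_s>a,\ \tau>0\}=\{\psi_s\geq b\}\cup\{\psi_s\geq a,\ \tau\geq0\}.
\]
This is a non-empty clopen subset of $X$ contained in $O$, a contradiction. Theorem~\ref{thm:3} is proved.

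\subsection{Proof of Corollary~\ref{cor:ce}}
The first claim follows from Theorem~\ref{thm:3} and Fact~\ref{fact:deg}(1). An infinite connected space satisfies (d), an infinite locally connected space satisfies (a) or (d), and a subspace of $\R$ satisfies (c) or (d). So no c.e.~degree other than $\zero$ and $\zero'$ occurs for the listed spaces. Finite spaces have degree of categoricity $\zero$. Cantor space has degree of categoricity $\zero'$, by Fact~\ref{fact:Cantor} and case (b). \qed

\end{document}
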